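\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\ed}{ed}

\title{Well-quasi-orderability and clique-width,\\ with and without large bicliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daligault, Rao and Thomass\'e asked whether well-quasi-orderability by induced subgraphs forces a hereditary class to have bounded clique-width. Atminas, Lozin and Razgon proved that it does for classes without large bicliques, but the general answer is negative. We determine exactly when the implication holds: a well-quasi-ordered hereditary class has unbounded clique-width if and only if it contains grid-like patterns of arbitrarily large rank. In the absence of large bicliques this rank is zero.

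For classes without large bicliques we also characterize well-quasi-orderability itself. It holds precisely when the graphs consist of a part of bounded tree-depth and of paths attached to it according to finitely many words with uniformly recurrent ends.
\end{abstract}

{\it MSC codes:} 05C75 Structural characterization of families of graphs; 06A07 Combinatorics of partially ordered sets.

\section{Introduction}

A class of graphs is \emph{hereditary} if it is closed under vertex deletion. It is \emph{well-quasi-ordered} (\emph{wqo}) if it has no infinite antichain with respect to the induced subgraph relation. For classes closed under all subgraphs, well-quasi-orderability was characterized by Ding \cite{Ding}. Much less is known about the structure it imposes on hereditary classes.

Daligault, Rao and Thomass\'e \cite{DRT} asked whether every hereditary wqo class has bounded clique-width. Atminas, Lozin and Razgon \cite{ALR} confirmed this for classes \emph{without large bicliques}, that is, classes excluding some $K_{q,q}$ as a subgraph. They bounded the tree-width of such classes, and in the journal version their path-width. Lozin, Razgon and Zamaraev \cite{LRZ} then constructed a hereditary wqo class of unbounded clique-width. Recently, Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} bounded the clique-width of hereditary \emph{2-wqo} classes, which remain wqo when the vertices carry two incomparable labels. They showed that these classes exclude certain grid-like graphs, the \emph{patterns} of Brignall and Cocks \cite{BC}, and asked whether excluding patterns suffices to bound clique-width. Their theorem does not cover that of \cite{ALR}: linear forests are wqo, but they are not 2-wqo and they contain arbitrarily large patterns.

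In the present paper we remove the assumption on bicliques and obtain an exact criterion. A pattern is made of rows, and its \emph{rank} is the rank of the adjacency matrix between two of them. Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\emph{A hereditary wqo class has unbounded clique-width if and only if, for every $t$, it contains patterns of rank at least $t$ with arbitrarily many rows of some fixed length.}
\end{quote}
A pattern of non-zero rank with $2q$ rows contains $K_{q,q}$, so the theorem of \cite{ALR} is the case of rank zero. The criterion also answers the question of \cite{DMT} for hereditary wqo classes. It implies, in particular, that one may allow large bicliques as long as three specific bipartite graphs are excluded (Corollary~\ref{cor:three}).

Our second result (Theorem~\ref{thm:sparse}) keeps the hypothesis of \cite{ALR} and strengthens the conclusion until it is equivalent to well-quasi-orderability. The graphs must have bounded tree-depth apart from paths, and the attachments of these paths must follow finitely many words with uniformly recurrent ends. It follows that all such classes are better-quasi-ordered.

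The proof of the main result is based on a dense analogue of chordless paths, which we call \emph{strands}. A lemma of \cite{DMT} leads to long strands in graphs of large width without large patterns. The main step is to show that, in a wqo class, the graphs that are minimal for their rank-width have no long strands.

Section~\ref{sec:def} contains the definitions and Section~\ref{sec:strands} the auxiliary result on strands. Theorems~\ref{thm:main} and~\ref{thm:sparse} are proved in Sections~\ref{sec:main} and~\ref{sec:sparse}.

\section{Notations and definitions}\label{sec:def}

Graphs are finite and simple, and all linear algebra is over the two-element field. We write $[n]=\{1,\dots,n\}$, and $\mathbf 1(E)\in\{0,1\}$ for the truth value of a statement $E$. For distinct vertices of a graph $G$, let $G(u,v)=\mathbf 1(uv\in E(G))$. The \emph{trace} of a vertex $v$ on a set $S\not\ni v$ is the function $u\mapsto G(u,v)$ on $S$. Recall that every infinite sequence in a wqo has an infinite non-decreasing subsequence.

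For disjoint sets $A,B\subseteq V(G)$, let $\rk(A,B)$ be the rank of the matrix $(G(a,b))_{a\in A,b\in B}$, and let $\rho_G(A)=\rk(A,V(G)\setminus A)$. The function $\rho_G$ is symmetric and submodular \cite{OS}, and hence
\begin{equation}\label{eq:sub}
\rho_G(A\setminus B)+\rho_G(B\setminus A)\le\rho_G(A)+\rho_G(B)
\end{equation}
for all $A,B\subseteq V(G)$. A \emph{rank-decomposition} of $G$ is a tree of maximum degree at most three whose leaves are the vertices of $G$. Each edge of the tree \emph{displays} the two sets of leaves on its sides. The \emph{rank-width} $\rw(G)$ is the least $w$ such that some rank-decomposition displays only sets $A$ with $\rho_G(A)\le w$. For any set $S$ of at least two leaves, some edge of the tree has at least $|S|/3$ of them on each side.

A set $W$ is \emph{well-linked} in $G$ if $\rho_G(Z)\ge\min(|W\cap Z|,|W\setminus Z|)$ for all $Z\subseteq V(G)$. Oum and Seymour \cite{OS} proved that a class has bounded clique-width if and only if it has bounded rank-width, and that every graph of rank-width greater than $w$ has a well-linked set of size $w$.

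We call $G$ \emph{critical} if all its proper induced subgraphs have smaller rank-width. Every graph has a critical induced subgraph of the same rank-width, and the critical graphs of any given rank-width form an antichain.

\begin{definition}[\cite{BC,DMT}]
An $(m,r)$-{\sc pattern} is a graph on $[m]\times[r]$, with {\sc rows} $\{i\}\times[r]$ and {\sc layers} $L_j=[m]\times\{j\}$, such that
\begin{itemize}
\item each layer is a clique or an independent set;
\item if $|j-j'|>1$, then there are all possible edges or no edges between $L_j$ and $L_{j'}$;
\item for each $j<r$ there is a relation ${\sim_j}\in\{=,\ne,<,\le,>,\ge\}$ such that $(i,j)$ is adjacent to $(i',j+1)$ if and only if $i\sim_j i'$.
\end{itemize}
A class is {\sc pattern-free} if, for some $m$ and $r$, none of its graphs contains an induced $(m,r)$-pattern.
\end{definition}

In a pattern $G$ with $m\ge2$, the $r\times r$ matrix
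\[
\Lambda(j,j')=G\big((i,j),(i',j')\big)
\]
is the same for all $i<i'$. We call its rank the \emph{rank of the pattern}. For example, the graphs of \cite{LRZ} arise from the path $1,2,\dots,n$ by joining every two numbers with the same 2-adic valuation. In these graphs the vertices $i2^t+j$, with $i\in[m]$ and $1\le j<2^t$, induce a pattern of rank $t$.

\begin{definition}
A $k$-{\sc strand} in $G$ is a sequence $P=(p_1,\dots,p_n)$ of distinct vertices, together with a colouring $c:P\to[k]$ and a $k\times k$ matrix $M$, not necessarily symmetric, such that
\[
G(p_i,p_j)=M(c(p_i),c(p_j))+\mathbf 1(j=i+1)\qquad\text{for all }i<j.
\]
\end{definition}

A chordless path is a 1-strand with $M=0$. Strands with a symmetric matrix were studied in \cite{ACFL,AB}, and the example in \cite{Bri} has a non-symmetric matrix.

We use the same letter for a strand and its vertex set. An \emph{interval} is a set of consecutive vertices of a strand. Intervals are again strands, and so is the reverse of a strand, with the transposed matrix. The \emph{runs} of a set $B\subseteq P$ are the maximal intervals contained in $B$. The $2k$ functions $p\mapsto M(i,c(p))$ and $p\mapsto M(c(p),i)$, for $i\in[k]$, are called \emph{basic}. If $Q$ is an interval of $P$ and $v\in P\setminus Q$ is not next to $Q$ in the sequence, then the trace of $v$ on $Q$ is basic.

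\section{Long strands in graphs without large patterns}\label{sec:strands}

We use the following result of Duron, M\"ahlmann and Toru\'nczyk. For a partition $V_1,\dots,V_m$, let $V_{<\alpha}=\bigcup_{i<\alpha}V_i$ and $V_{>\alpha}=\bigcup_{i>\alpha}V_i$.

\begin{lemma}[Separator Lemma \cite{DMT}]\label{lem:sep}
For every pattern-free class $Y$ there are a number $\kappa$ and a function $f$ with the following property. If $G\in Y$ and $W\subseteq V(G)$ has size at least $f(m)$, then $V(G)$ has a partition $V_1,\dots,V_m$ such that every part meets $W$ and $\rk(V_{<\alpha},V_{>\alpha})\le\kappa$ for all $\alpha\in[m]$.
\end{lemma}

The next proof extracts a long path from a repeated relabelling, in the spirit of \cite{DRT,DL}.

\begin{theorem}\label{thm:aux}
If $Y$ is a pattern-free class of unbounded rank-width, then for some $k$ the graphs in $Y$ contain arbitrarily long $k$-strands.
\end{theorem}

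\begin{proof}
Let $K=2^\kappa$. Fix a large $n$, and let $m$ be sufficiently large in terms of $n$ and $K$. Choose $G\in Y$ with a well-linked set $W$ of size $f(m)$, and apply Lemma~\ref{lem:sep}.

For each $\alpha$ there is a labelling $\lambda_\alpha:V_{<\alpha}\to[K]$ in which two vertices have the same label exactly when they have the same neighbours in $V_{>\alpha}$. For $\alpha<\beta$ there is a map $\phi_{\alpha\beta}:[K]\to[K]$ with $\lambda_\beta=\phi_{\alpha\beta}\circ\lambda_\alpha$ on $V_{<\alpha}$. By Ramsey's theorem, there are $\alpha_1<\dots<\alpha_n$ for which all the maps $\phi_{\alpha_s\alpha_t}$ coincide. Define the \emph{level} of a vertex in $V_\alpha$ to be the number of indices $t$ with $\alpha_t\le\alpha$. Each of the levels $1,\dots,n$ meets $W$.

If $u$ has level $s\le n-2$, then $u\in V_{<\alpha_{s+1}}$, so $\lambda_{\alpha_t}(u)$ is the same for all $t\ge s+2$. Call this label $a(u)$. If $v$ has level $s\ge2$, then $v\in V_{>\alpha_{s-1}}$. Let $b(v)$ be the set of labels that $\lambda_{\alpha_{s-1}}$ gives to neighbours of $v$. Choose the remaining values $a(u)\in[K]$ and $b(v)\subseteq[K]$ arbitrarily. Then
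\begin{equation}\label{eq:ab}
G(u,v)=\mathbf 1\big(a(u)\in b(v)\big)
\end{equation}
whenever the level of $v$ exceeds that of $u$ by at least three.

Draw an arc from $u$ to $v\ne u$ whenever \eqref{eq:ab} fails. An arc increases the level by at most two. Let $Z$ consist of the vertices of level at most $K+1$ and all vertices reachable from them. No arc leaves $Z$, so $\rho_G(Z)\le K$. Since $|W\cap Z|>K$ and $W$ is well-linked, we have $|W\setminus Z|\le K$. Hence $Z$ contains a vertex of level at least $n-K$.

Take a shortest directed path from level at most $K+1$ to level at least $n-K$. It has at least $(n-2K-1)/2$ arcs. For $u$ preceding $v$ on this path, \eqref{eq:ab} fails exactly when $u$ and $v$ are consecutive. With the colouring $(a,b)$, the path is therefore a $K2^K$-strand.
\end{proof}

\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
For a hereditary wqo class $X$, the following are equivalent:
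\begin{itemize}
\item[(a)] $X$ has unbounded clique-width;
\item[(b)] the patterns in $X$ have unbounded clique-width;
\item[(c)] for every $t$ there is an $r$ such that, for every $m\ge2$, the class $X$ contains an $(m,r)$-pattern of rank at least $t$.
\end{itemize}
\end{theorem}

A bipartite graph is a \emph{semi-induced subgraph} of $G$ if it is formed by two disjoint sets of vertices of $G$ and all the edges between them. The \emph{half graph} of order $q$ has vertices $a_1,\dots,a_q,b_1,\dots,b_q$ and edges $a_ib_j$ for $i\le j$. By $qK_{q,q}$ we denote the disjoint union of $q$ copies of $K_{q,q}$.

\begin{corollary}\label{cor:three}
Let $X$ be a hereditary wqo class. Suppose that, for some $q$, no graph in $X$ contains $qK_{q,q}$, the bipartite complement of $qK_{q,q}$, or the half graph of order $q$ as a semi-induced subgraph. Then $X$ has bounded clique-width.
\end{corollary}

\begin{proof}
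In a pattern with $2q$ rows, let $A_j$ be the first $q$ vertices of $L_j$ and $B_j$ the last $q$. There are all edges between $A_j$ and $B_{j'}$ if $\Lambda(j,j')=1$, and none otherwise. A binary matrix with sufficiently many distinct columns contains, up to permuting rows and columns, a $q\times q$ identity matrix, its complement, or the matrix $(\mathbf 1(i\le j))_{i,j\in[q]}$; see \cite{DOOV}. Each of these submatrices of $\Lambda$ gives an excluded graph, so condition (c) fails.
\end{proof}

All three graphs contain $K_{\lfloor q/2\rfloor,\lfloor q/2\rfloor}$. In the absence of large bicliques, bounded clique-width implies bounded tree-width \cite{GW}. Thus the corollary contains the main theorem of \cite{ALR}.

\subsection{Plan of the proof}

We show that the critical graphs in $X$ have no long strands. The steps are as follows.
\begin{itemize}
\item[1.] In Section~\ref{sec:cuts} we show that a strand contained in another one is almost an interval of it.
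\item[2.] In Section~\ref{sec:nested} we use well-quasi-orderability to nest strands.
\item[3.] In Section~\ref{sec:traces} we restrict the traces on a strand.
\item[4.] In Section~\ref{sec:end} we give a condition under which deleting the last vertex of a strand preserves rank-width.
\item[5.] In Section~\ref{sec:critical} we find such a vertex, and in Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main}.
\end{itemize}
Throughout, $X$ is a hereditary wqo class. In Sections~\ref{sec:cuts}--\ref{sec:end} we fix positive integers $k$ and $g$. A \emph{uniform strand} is a $k$-strand in which any $g$ consecutive vertices carry all $k$ colours. We put
\[
N=2k^2(k+2)(g+1).
\]

\subsection{Cuts in strands}\label{sec:cuts}

\begin{lemma}\label{lem:cuts}
Let $P$ be a $k$-strand whose matrix has rank $\delta$.
\begin{itemize}
\item[(1)] If $B,C\subseteq P$ lie strictly before and strictly after some vertex of $P$, respectively, then $\rk(B,C)\le\delta$.
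\item[(2)] If $B\subseteq P$ has at least $2k^2(r+1)$ runs, then $\rk(B,P\setminus B)\ge r$.
\item[(3)] If $P$ is uniform and is partitioned into sets $B,C$ of size at least $N$, then $\rk(B,C)>\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from the definition.

For (2), consider the first vertex $b$ of each even-numbered run and its predecessor $b^-\notin B$. Some $r+1$ of these pairs have the same pair of colours. List them in order as $(b_i,b_i^-)$, and let $x=M(c(b_1^-),c(b_1))$. Then $G(b_i,b_j^-)$ equals $x$ for $j<i$ and $x+1$ for $j=i$. Adding $x$ to every entry of this matrix makes it triangular with unit diagonal. Its rank is therefore at least $r$.

For (3), we may assume by (2) that both sets have fewer than $2k^2(k+2)$ runs. Then they have runs $I\subseteq B$ and $I'\subseteq C$ with more than $g$ vertices, say with $I$ before $I'$. Let $b$ be the last vertex of $B$ before $I'$, and let $b^+\in C$ be its successor. Take as rows $b$ and the first $g$ vertices of $I$, and as columns $b^+$ and the last $g$ vertices of $I'$. All rows precede all columns, and $b,b^+$ is the only consecutive row--column pair. Without row $b$ and column $b^+$, the matrix has rank $\delta$. Adding to row $b$ another row of the same colour gives the unit vector at $b^+$. Hence the rank is at least $\delta+1$.
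\end{proof}

In the next lemma the two strands may order and colour their common vertices differently. For symmetric matrices, a related rigidity statement appears in \cite{AB}.

\begin{lemma}\label{lem:run}
Let $P\subseteq P'$ be uniform strands with the same matrix, where $|P|\ge2N$. Then some run of the set $P$ in the strand $P'$ contains all but at most $2N$ vertices of $P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cuts}(1) for $P'$ and Lemma~\ref{lem:cuts}(3) for $P$, no vertex of $P'\setminus P$ has $N$ vertices of $P$ on each side in $P'$. So, in the order of $P'$, the vertices of $P$ from the $N$th to the $N$th last lie in one run.
\end{proof}

\subsection{Nested sequences}\label{sec:nested}

\begin{lemma}\label{lem:nested}
For $n\ge1$, let $P_n$ be a $k$-strand in a graph $J_n\in X$, and suppose that $|V(J_n)\setminus P_n|$ is bounded. After passing to a subsequence and renaming vertices, we may assume that:
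\begin{itemize}
\item[(1)] $J_n$ is an induced subgraph of $J_{n+1}$, and all $P_n$ have the same matrix;
\item[(2)] there is a set $R$ such that $R\subseteq V(J_n)\setminus P_n$ and $V(J_n)\setminus R\subseteq P_m$ for all $n<m$;
\item[(3)] for each $n$, all the strands $P_m$ with $m>n$ induce on $V(J_n)\setminus R$ the same colouring, the same order and the same pairs of consecutive vertices.
\end{itemize}
\end{lemma}

\begin{proof}
We can achieve (1) because $X$ is wqo and there are finitely many matrices. The sets $S_n=V(J_n)\setminus P_n$ have bounded size. By the sunflower lemma, we may assume that any two of them intersect in the same set $R$. The sets $S_m\setminus R$ are then disjoint, so each $V(J_n)$ meets only finitely many of them. Moreover, for each $n$ there are only finitely many possibilities for the data in (3). A diagonal choice of a subsequence gives (2) and (3).
\end{proof}

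These properties pass to further subsequences. By (3), the set $V_\infty=\bigcup_nV(J_n)\setminus R$ has a \emph{limit colouring} and a \emph{limit order}. For a set $B\subseteq V(J_n)\setminus R$, the runs of $B$ in $P_m$ are the same for all $m>n$. We call them the \emph{limit runs} of $B$. They are $k$-strands of $J_n$, and they are uniform if the $P_m$ are. Note that the order and colouring of the strand $P_n$ itself need not agree with the limit ones.

Let $\Phi$ be the finite vector space of functions on $V_\infty$ spanned by the traces of the vertices of $R$ and the basic functions of the limit colouring. We shall use the following immediate property.
\begin{itemize}
\item[$(*)$] Let $Q\subseteq V(J_n)$ be an interval of $P_{n+1}$, and let $v\in V(J_n)\setminus Q$. Unless $v$ is next to $Q$ in $P_{n+1}$, its trace on $Q$ is the restriction of a member of $\Phi$.
\end{itemize}

\subsection{Traces on a strand}\label{sec:traces}

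Let $P^\circ$ denote the strand $P$ without its first $7N$ and last $7N$ vertices.

\begin{lemma}\label{lem:gap}
For every $a$ there is a positive integer $h(a)$ with the following property. Let $P$ be a uniform strand in a graph of $X$, and let each of $f_1,f_2$ be a sum of at most $a$ traces on $P$. Call $p\in P$ marked if $f_1(p)=1$ or $f_2(p)=1$. Then there are fewer than $h(a)$ vertices between any two successive marked vertices of $P^\circ$.
\end{lemma}

\begin{proof}
Suppose not. Shortening the counterexamples, we obtain uniform strands
\[
P_n=A_n\,x_n\,I_n\,y_n\,C_n,
\]
where $|A_n|=|C_n|=7N$, the vertices $x_n$ and $y_n$ are marked, $I_n$ has no marked vertex, and $|I_n|\to\infty$. Let $J_n$ be induced by $P_n$ and the at most $2a$ vertices whose traces form $f_1$ and $f_2$. Apply Lemma~\ref{lem:nested}, and let $\delta$ be the rank of the common matrix.

By Lemma~\ref{lem:run}, some limit run of $P_n$ misses at most $2N$ of its vertices. Remove $2N$ vertices from each end of this run and call the result $Q_n$. Then $|P_n\setminus Q_n|\le6N$.

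We claim that $x_n\in Q_n$. Otherwise $Q_n\cap A_n$ and $Q_n\setminus A_n$ lie on opposite sides of $x_n$ in the strand $P_n$, so the rank between them is at most $\delta$. Both sets have at least $N$ vertices, contrary to Lemma~\ref{lem:cuts}(3) for $Q_n$. Similarly, $y_n\in Q_n$.

The two vertices next to $Q_n$ in $P_{n+1}$ belong to $P_n$. Hence, by $(*)$, the pair $(f_1,f_2)$ of the $n$th counterexample agrees on $Q_n$ with a pair $(\varphi_1,\varphi_2)\in\Phi^2$. Passing to a subsequence, we make the latter pair independent of $n$. It is non-zero at no more than $(14N+2)+6N+2a$ vertices of each $V(J_n)\setminus R$, and therefore at only finitely many vertices of $V_\infty$. These include every $x_n$ and $y_n$. Passing to a subsequence again, we may assume that $x_n=x$ and $y_n=y$ for all $n$. As $x$ and $y$ lie in one limit run, only finitely many vertices of $V_\infty$ lie between them in the limit order.

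Consider the set of vertices of $P_n$ that precede both $x$ and $y$ in the limit order, and the set of those that follow both. Call the smaller set $L$ and the other one $L'$. By the construction of $Q_n$ we have $|L|\ge2N$, and for large $n$ we have $|L'|\ge8N$.

The interval $D=I_n\,y\,C_n$ of $P_n$ is a uniform strand. Partition it into the vertices before $x$ and the vertices after $x$ in the limit order. The rank between the two parts is at most $\delta$, by Lemma~\ref{lem:cuts}(1) for $P_{n+1}$. One part contains $L'\cap D$, which has at least $N$ vertices, and the other contains $L\cap D$. Lemma~\ref{lem:cuts}(3) now gives $|L\cap D|<N$. Splitting $D'=A_n\,x\,I_n$ at $y$ gives $|L\cap D'|<N$ in the same way. But $D\cup D'=P_n$, so $|L|<2N$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:few}
The number of distinct traces on a uniform strand in a graph of $X$ is bounded in terms of $X$, $k$ and $g$.
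\end{lemma}

\begin{proof}
Let $P$ be the strand and $h=h(2)$. We may assume $|P^\circ|>h$. Call an interval of $h$ vertices of $P^\circ$ \emph{left-determining} if any two traces that agree on it agree on all earlier vertices of $P^\circ$, and define \emph{right-determining} symmetrically.

Every such interval has one of these properties. Otherwise two differences of traces would vanish on it, one being non-zero earlier in $P^\circ$ and the other later in $P^\circ$, contrary to Lemma~\ref{lem:gap}. The first interval is left-determining. Take the last left-determining interval; the next interval, if there is one, is right-determining. So a trace on $P$ is determined by its values on a fixed set of at most $h+1+14N$ vertices.
\end{proof}

\subsection{Deleting the end of a strand}\label{sec:end}

The rearrangement in the next proof is a form of the argument on titanic sets of Robertson and Seymour \cite{RS}; see also \cite{HO}.

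\begin{lemma}\label{lem:end}
Let $h\ge1$ and $\ell=6k^2(h+1)(h+2)+1$. Let $Q$ be a uniform strand with more than $\ell+g$ vertices in a graph $G$. Denote by $T$ the set of its last $\ell$ vertices, by $p$ the vertex just before $T$, and by $z$ its last vertex. Let $\Psi$ be the span of the traces on $T$ of the vertices outside $T\cup\{p\}$. If no non-zero member of $\Psi$ vanishes on $h$ consecutive vertices of $T$, then
\[
\rw(G)\le\max\{\rw(G-z),\,h+1\}.
\]
\end{lemma}

\begin{proof}
Put $e=\dim\Psi$, $T'=T\setminus\{z\}$ and $\rho'=\rho_{G-z}$. Restriction to any $h$ consecutive vertices is injective on $\Psi$, so $e\le h$. The space $\Psi$ contains all the functions $M(i,c(\cdot))$, since they are the traces of the $g$ vertices preceding $p$. We establish three facts.

(i) \emph{Every final interval $S$ of $T$ satisfies $\rho_G(S)\le e+1$.} Indeed, every trace on $S$, except possibly that of the vertex just before $S$, is the restriction of a member of $\Psi$. In particular, $\rho'(T')\le\rho_G(T)\le e+1$.

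(ii) \emph{If $B\subseteq T'$ and $|B|\ge|T'|/3$, then $\rho'(B)\ge e+1$.} If $B$ has at least $2k^2(h+2)$ runs, this follows from Lemma~\ref{lem:cuts}(2) for $T'$. Otherwise some run of $B$ has more than $h$ vertices. Let $b$ be its first vertex and $W$ the set of the next $h$ vertices. The traces on $W\cup\{b\}$ of the vertices outside $T\cup\{p\}$ span a space of dimension $e$, which does not contain the unit vector at $b$. The predecessor of $b$ lies outside $B$, and its trace differs from a member of that space by this unit vector. This proves (ii).

(iii) \emph{If $A\cap T=\emptyset$, then $\rho_G(A)=\rho'(A)$.} Let $W$ be the set of the $h$ vertices following the first vertex of $T$. For $f\in\Psi$, the value $f(z)$ is a fixed linear combination of the values of $f$ on $W$. The trace of any vertex of $A$ agrees on $W\cup\{z\}$ with a member of $\Psi$. So in the matrix defining $\rho_G(A)$, the column of $z$ is a combination of the columns of $W$.

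Take an optimal rank-decomposition of $G-z$ and an edge with at least a third of $T'$ on each side. Subdivide this edge. Attach to the new node a caterpillar with leaf set $T$, arranged so that its edges cut off single vertices and final intervals of $T$. Delete the old leaves of $T'$, along with any branches left without vertices of $G$. The result is a rank-decomposition of $G$.

By (i), the edges of the caterpillar display sets of rank at most $h+1$. Every other edge displays a set $A\setminus T'$, where $A$ was displayed in the old decomposition and lies on one side of the chosen edge. Thus $|T'\setminus A|\ge|T'|/3$, and so $\rho'(T'\setminus A)\ge\rho'(T')$ by (i) and (ii). By (iii) and \eqref{eq:sub},
\[
\rho_G(A\setminus T')=\rho'(A\setminus T')\le\rho'(A)\le\rw(G-z).\qedhere
\]
\end{proof}

\subsection{Strands in critical graphs}\label{sec:critical}

\begin{theorem}\label{thm:critical}
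Let $X$ be a hereditary wqo class. For every $k$, the $k$-strands in the critical graphs of $X$ have bounded length.
\end{theorem}

\begin{proof}
Let $k$ be the least number for which this fails. Choose $g$ so that no critical graph in $X$ has a $(k-1)$-strand on $g$ vertices, taking $g=1$ if $k=1$. Then every $k$-strand in a critical graph of $X$ is uniform. Choose critical graphs $G_n\in X$ and a longest $k$-strand $P_n$ in each, with $|P_n|\to\infty$. Since $X$ contains only finitely many critical graphs of each rank-width, $\rw(G_n)\to\infty$.

Put $S_n^0=P_n$. Obtain $S_n^{i+1}$ from $S_n^i$ by adding, for each trace on $S_n^i$ in $G_n$, one vertex with that trace. By Lemma~\ref{lem:few} and induction on $i$, the size of $S_n^i\setminus P_n$ is bounded independently of $n$. We may therefore apply Lemma~\ref{lem:nested} to the graphs $J_n=G_n[S_n^{2N+1}]$.

By Lemma~\ref{lem:run}, for large $n$ the set $P_n$ has a limit run $Q_n^0$ with at least $|P_n|-2N$ vertices. Let $Q_n^i$ be the limit run of $S_n^i\setminus R$ containing it. The sets $Q_n^0\subseteq\dots\subseteq Q_n^{2N+1}$ are $k$-strands of $G_n$, so none has more than $|P_n|$ vertices. Hence $Q_n^i=Q_n^{i+1}$ for some $i\le2N$. Denote this strand by $Q_n$.

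Every vertex of $G_n$ outside $Q_n$ has the same trace on $Q_n$ as some vertex of $S_n^{i+1}\setminus Q_n$. No vertex of the latter set is next to $Q_n$ in $P_{n+1}$, since $Q_n$ is a limit run of $S_n^{i+1}\setminus R$. By $(*)$,
\begin{equation}\label{eq:traces}
\text{every trace on $Q_n$ in $G_n$ is the restriction of a member of $\Phi$.}
\end{equation}

The sizes $|V(J_n)\setminus Q_n|$ are bounded, while $|Q_n|\to\infty$. After discarding initial terms, we may thus assume that every $Q_n$ meets $Q_1$. Then $U=\bigcup_nQ_n$ is a one-way or two-way infinite sequence, each finite interval of which is an interval of $P_m$ for all large $m$. Reversing all strands if necessary, assume that $U$ is infinite to the right.

Let $I$ be a finite interval of $U$ with more than $g$ vertices of $U$ before it. For large $m$, it is a uniform strand in $J_m$, and each basic function on $I$ is the trace of a vertex of $U\cap V(J_m)$. Thus every member of $\Phi$ restricts to a sum of at most $|R|+2k$ traces on $I$. Put $h=h(|R|+2k)$, and apply Lemma~\ref{lem:gap} to these intervals with $f_1=f_2$. As $\Phi$ is finite, we obtain a final segment $U'$ of $U$ such that each member of $\Phi$ either vanishes on all of $U'$ or vanishes on no $h$ consecutive vertices of $U'$.

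Let $\ell$ be as in Lemma~\ref{lem:end}. For infinitely many $n$, the last $\ell$ vertices of $Q_n$ lie in $U'$. The corresponding space $\Psi$ is spanned by basic functions and by traces of vertices outside $Q_n$. By \eqref{eq:traces}, it consists of restrictions of members of $\Phi$. Lemma~\ref{lem:end} therefore gives $\rw(G_n)\le\max\{\rw(G_n-z),h+1\}$ for the last vertex $z$ of $Q_n$. For large $n$, this contradicts the criticality of $G_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Clearly (b) implies (a).

Assume (a). The critical graphs in $X$ have unbounded rank-width, so by Theorems~\ref{thm:aux} and~\ref{thm:critical} they do not form a pattern-free class. Given $t$, choose $r$ such that every $4^t$-strand in a critical graph of $X$ has fewer than $r/(2t)$ vertices. For every $m\ge2$, some critical graph in $X$ contains an induced $(m,r)$-pattern $G$. To obtain (c), it suffices to show that its matrix $\Lambda$ has rank at least $t$.

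Suppose not. Then $\Lambda+\Lambda^{\mathsf T}$ has rank less than $2t$. Its non-zero entries are those in positions $(j,j+1)$ and $(j+1,j)$ for which $\sim_j$ is one of the four order relations. The corresponding rows $j$ and columns $j+1$ form a triangular submatrix with unit diagonal, so there are fewer than $2t$ such indices $j$. Consequently, there are at least $r/(2t)$ consecutive layers linked only by $=$ and $\ne$. For $j<j'$ among these layers,
\[
G\big((1,j),(1,j')\big)=\Lambda(j,j')+\mathbf 1(j'=j+1).
\]
Colour $(1,j)$ by the pair consisting of the $j$th row and the $j$th column of $\Lambda$. There are at most $4^t$ colours, and $\Lambda(j,j')$ depends only on the two colours. We have found a $4^t$-strand with at least $r/(2t)$ vertices, contrary to the choice of $r$.

Finally, assume (c), and take an $(m,r)$-pattern in $X$ of rank at least $t$ with $m=6r(t+1)$. Any rank-decomposition of it displays a cut with at least $mr/3$ vertices on each side. If both sides contain a whole row, the cut has rank at least $t$. Otherwise at least $m/3$ rows meet both sides. By the pigeonhole principle, there are an index $j$ and $t+1$ rows $i$ for which all the vertices $(i,j)$ lie on one side and all the vertices $(i,j+1)$ on the other. The matrix of $\sim_j$ on $t+1$ elements has rank at least $t$. So the pattern has rank-width at least $t$, and (b) holds. \qed

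\section{Graphs without large bicliques}\label{sec:sparse}

We now describe all hereditary wqo classes without large bicliques. In a rooted forest, the roots have level 1, and two vertices are \emph{comparable} if one is an ancestor of the other. Let $\Sigma_d$ be the alphabet of all subsets of $[d]$.

\begin{definition}
A $d$-{\sc frame} of $G$ is a rooted forest with at most $d$ levels on a set $K\subseteq V(G)$ such that
\begin{itemize}
\item any two vertices of $K$ that are adjacent in $G$ are comparable;
\item every component of $G-K$ is a path whose neighbours in $K$ are pairwise comparable.
\end{itemize}
The {\sc word} of such a path, read from either end, is the word over $\Sigma_d$ that records for each vertex the set of levels of its neighbours in $K$.
\end{definition}

Frames with $K=V(G)$ define the graphs of \emph{tree-depth} at most $d$. Any graph with a $d$-frame has path-width at most $d+1$.

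A \emph{factor} of a word is a finite block of consecutive letters. A one-way infinite word is \emph{uniformly recurrent} if each of its factors occurs in all its sufficiently long factors. We call a two-way infinite word \emph{tame} if deleting some finite block leaves two uniformly recurrent words.

We use better-quasi-orders (\emph{bqo}) only through the following standard facts; see \cite{Milner}. Every bqo is a wqo. Finite quasi-orders and well-orders are bqo. The property is preserved by subsets, monotone images, finite unions, finite products, well-ordered sums, and by passing from $Q$ to the set $\mathcal M(Q)$ of finite multisets over $Q$, ordered by injective domination.

\begin{theorem}\label{thm:sparse}
A hereditary class $X$ without large bicliques is wqo if and only if there are a number $d$ and a finite set $\mathcal W$ of tame words over $\Sigma_d$ such that every graph in $X$ has a $d$-frame whose words are factors of members of $\mathcal W$. In this case $X$ is bqo.
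\end{theorem}

\subsection{Well-quasi-ordered sets of words}

The following lemma is essentially known (compare \cite{LLS,OPZ}); we include a proof.

\begin{lemma}\label{lem:words}
A factor-closed set $L$ of words over a finite alphabet is wqo by the factor relation if and only if it is contained in the set of factors of finitely many tame words. In this case $L$ is bqo.
\end{lemma}

\begin{proof}
Suppose $L$ is wqo. Like every wqo, it is a finite union of directed, downward closed sets. Each of these has a cofinal chain, and hence is the set of factors of a finite, one-way infinite or two-way infinite word.

Consider an infinite end of such a word, say the right one. The factor sets of its suffixes form a decreasing sequence of downward closed subsets of $L$, which must stabilize. So there is a suffix in which every factor occurs infinitely often. Suppose that a factor $v$ occurs there with unbounded gaps. Then infinitely many members of $L$ contain $v$ exactly twice, as a prefix and as a suffix, and they form an antichain. Hence the suffix is uniformly recurrent. Extending any finite ends by a repeated letter gives a tame word.

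Conversely, for a uniformly recurrent word choose $0=n_0<n_1<\cdots$ so that every factor shorter than $n_i$ occurs in every factor of length at least $n_{i+1}$. Let $L_i$ be the finite set of factors with length in $[n_{i-1},n_i)$. Every member of $L_i$ is below every member of $L_j$ for $j\ge i+2$. Thus the union of the even-indexed sets is a well-ordered sum of finite orders, and so is the union of the odd-indexed sets. The set of factors is therefore bqo.

In a tame word, a factor either lies in one of the two uniformly recurrent ends or covers one of finitely many central positions. The factors covering a given position form a monotone image of $\mathbb N^2$. The lemma follows by taking finite unions.
\end{proof}

\subsection{From rakes to frames}

A \emph{$k$-rake} in a graph is a path, called its \emph{base}, together with $k$ disjoint edges joining it to vertices outside it. The rake need not be induced. Lemmas 4 and 5 of \cite{ALR} (in the arXiv numbering) show that a graph with a sufficiently large rake contains a large biclique or a large induced member of a fixed infinite antichain. We use this in the following form.

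\begin{lemma}[\cite{ALR}]\label{lem:rake}
If $X$ is a hereditary wqo class without large bicliques, then there is a $k$ such that no graph in $X$ contains a $k$-rake.
\end{lemma}

Fix such a $k$ and put $D=k^2+2$. A vertex of a graph $G$ is \emph{heavy} if its degree exceeds $D$, and \emph{light} otherwise. Let $G^-$ be the subgraph induced by the light vertices. A \emph{branch vertex} is a vertex of degree at least three in $G^-$. Let $K(G)$ consist of the heavy vertices, the branch vertices, and one vertex from each component of $G^-$ that is a cycle. Every component of $G-K(G)$ is a path.

\begin{lemma}\label{lem:frame}
There is a number $d=d(k)$ such that every graph $G$ without a $k$-rake has a $d$-frame on the set $K=K(G)$.
\end{lemma}

\begin{proof}
By K\H{o}nig's theorem, the edges leaving any path of $G$ can be covered by fewer than $k$ vertices. In particular, each component of $G-K$ has at most $kD$ neighbours.

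We use the elimination distance $\ed$ to linear forests, in the sense of \cite{BD}. It is zero for a path, it is $1+\min_v\ed(H-v)$ for any other connected graph $H$, and in general it is the maximum over the components. It does not increase on taking induced subgraphs, and $\ed(H)\le|Z|+\ed(H-Z)$ for every vertex set $Z$.

We first claim that $\ed(C)\le jk$ whenever $C$ is a connected induced subgraph of $G$ with a vertex $r$ such that no $j$-rake in $C$ has a base starting at $r$. We use induction on $j$; the case $j=0$ is vacuous. Let $P$ be a longest chordless path in $C$ starting at $r$. For a component $C'$ of $C-P$, choose $r'\in C'$ with a neighbour on $P$. Its first neighbour $p$ on $P$ is not the last vertex of $P$, since $P$ cannot be extended. A $(j-1)$-rake in $C'$ with base starting at $r'$ could be prolonged through $p$ back to $r$, gaining the edge from $p$ to its successor. So there is no such rake, and $\ed(C')\le(j-1)k$. Deleting a cover of the edges leaving $P$ now proves the claim. In particular, $\ed(G)\le k^2$.

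Deleting a vertex from a connected graph of maximum degree at most $D$ changes at most $D$ other degrees and leaves at most $D$ components. By induction on elimination distance, each component of $G^-$ therefore has a bounded number of branch vertices. So it contains at most $\beta=\beta(k)$ vertices of $K$.

Let $\Gamma$ be obtained from $G[K]$ by turning the neighbourhood of each component of $G-K$ into a clique. It remains to bound the tree-depth of $\Gamma$. Say that a connected induced subgraph $\Delta$ of $\Gamma$ \emph{lives in} a set $S\subseteq V(G)$ if $S$ contains $V(\Delta)$ and every component of $G-K$ with a neighbour in $\Delta$. In this case $\Delta$ lives in a single component of $G[S]$.

We prove the following by induction on $j\le k^2$. Suppose that $G[S]$ is connected, $\ed(G[S])\le j$, and $S$ has at most $k^2-j$ neighbours outside it. Then every $\Delta$ living in $S$ has tree-depth at most $jkD+\beta$.

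If $G[S]$ is a path, all its vertices are light, and so $|V(\Delta)|\le\beta$. Otherwise choose $v\in S$ with $\ed(G[S]-v)\le j-1$. If $v\in K$, delete $v$ from $\Delta$. If not, delete from $\Delta$ the neighbours of the component of $G-K$ containing $v$. At most $kD$ vertices are deleted. Each remaining component of $\Delta$ lives in a component of $G[S]-v$, to which the induction hypothesis applies. This completes the induction, and we may take $d=k^3D+\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}

Suppose that $X$ is wqo, and give each graph in $X$ the frame of Lemma~\ref{lem:frame}. Let $L$ be the set of all factors of the words of these frames. By Lemma~\ref{lem:words}, it suffices to show that $L$ is wqo.

Suppose that $w_1,w_2,\dots$ is an infinite antichain in $L$, where $w_n$ is read along a path $P_n$ in $G_n-K(G_n)$. Let $A_n$ be the set of neighbours of $P_n$ in $K(G_n)$, so that $|A_n|\le d$. The chordless cycles in $X$ have bounded length. Hence, for large $n$, the path $P_n$ does not lie in a cycle component of $G_n^-$, and each vertex of $A_n$ is heavy or a branch vertex.

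Let $J_n$ be induced by $P_n\cup A_n$, together with $D+1$ neighbours of each heavy vertex in $A_n$ and three light neighbours of each branch vertex in $A_n$. Every vertex of $A_n$ is then heavy or a branch vertex in $J_n$ as well. The graph $J_n$ has a bounded number of vertices of these two kinds, since each lies outside $P_n$ or is adjacent to a light vertex of $J_n$ outside $P_n$.

Apply Lemma~\ref{lem:nested}, regarding the $P_n$ as 1-strands. A heavy vertex of $J_n$ is heavy in $J_{n+1}$, so the set of heavy vertices is eventually constant. From then on, branch vertices remain branch vertices, so their set is eventually constant too. Passing to a subsequence, we may thus assume that the set $A_n$ and the levels of its members do not depend on $n$. By Lemma~\ref{lem:nested}(2), $P_n$ is a subpath of $P_m$ for $n<m$. Among three nested paths, two are read in the same direction. So some $w_n$ is a factor of a later $w_m$, a contradiction.

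Conversely, suppose that $d$ and $\mathcal W$ exist. The set $L$ of factors of members of $\mathcal W$ is bqo by Lemma~\ref{lem:words}. Add to each frame a dummy root of level 0. Assign each path to its neighbour of greatest level, or to the dummy root if it has no neighbours. Encode a node by the set of levels of the ancestors adjacent to it, the multiset of words of the paths assigned to it, and the multiset of codes of its children. The codes on level $i$ lie in
\[
Q_i=\Sigma_d\times\mathcal M(L)\times\mathcal M(Q_{i+1}),\qquad Q_{d+1}=\emptyset,
\]
where $\Sigma_d$ is ordered by equality. Each $Q_i$ is bqo.

Suppose that the code of the dummy root of $G$ is below that of $G'$. Then the frame of $G$ embeds in the frame of $G'$, preserving levels, parents, edges and non-edges. The paths of $G$ are mapped to subpaths of distinct paths of $G'$ with the same attachments. So $G$ is an induced subgraph of $G'$. Thus $X$ is a monotone image of a subset of $Q_0$, and hence it is bqo and wqo. \qed

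\begin{thebibliography}{99}

\bibitem{AB} A.~Atminas and R.~Brignall. Well-quasi-ordering and finite distinguishing number. arXiv:1512.05993.

\bibitem{ACFL} A.~Atminas, A.~Collins, J.~Foniok and V.~Lozin. Deciding the Bell number for hereditary graph properties. \emph{SIAM J. Discrete Math.}, 30, 2016.

\bibitem{ALR} A.~Atminas, V.~Lozin and I.~Razgon. Graphs without large bicliques and well-quasi-orderability by the induced subgraph relation. arXiv:1410.3260; \emph{J. Comb.}, 10, 2019.

\bibitem{Bri} R.~Brignall. Hereditary pattern-free classes are not always 2-wqo. arXiv:2607.22921, 2026.

\bibitem{BC} R.~Brignall and D.~Cocks. A framework for minimal hereditary classes of graphs of unbounded clique-width. \emph{SIAM J. Discrete Math.}, 37:2558--2584, 2023.

\bibitem{BD} J.~Bulian and A.~Dawar. Graph isomorphism parameterized by elimination distance to bounded degree. \emph{Algorithmica}, 75, 2016.

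\bibitem{DRT} J.~Daligault, M.~Rao and S.~Thomass\'e. Well-quasi-order of relabel functions. \emph{Order}, 27:301--315, 2010.

\bibitem{Ding} G.~Ding. Subgraphs and well-quasi-ordering. \emph{J. Graph Theory}, 16:489--502, 1992.

\bibitem{DOOV} G.~Ding, B.~Oporowski, J.~Oxley and D.~Vertigan. Unavoidable minors of large 3-connected binary matroids. \emph{J. Combin. Theory Ser. B}, 66:334--360, 1996.

\bibitem{DL} M.~Dumas and A.~Lopez. Well-quasi-ordered classes of bounded clique-width. In \emph{LICS 2026}; arXiv:2601.18571.

\bibitem{DMT} J.~Duron, N.~M\"ahlmann and S.~Toru\'nczyk. Hereditary 2-WQO graph classes have bounded clique-width. arXiv:2607.10939, 2026.

\bibitem{GW} F.~Gurski and E.~Wanke. The tree-width of clique-width bounded graphs without $K_{n,n}$. In \emph{WG 2000}, pages 196--205.

\bibitem{HO} P.~Hlin\v{e}n\'y and S.~Oum. Finding branch-decompositions and rank-decompositions. \emph{SIAM J. Comput.}, 38:1012--1032, 2008.

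\bibitem{LLS} N.~Lhote, A.~Lopez and L.~Sch\"utze. Well-quasi-orderings on word languages. Preprint, 2025.

\bibitem{LRZ} V.~Lozin, I.~Razgon and V.~Zamaraev. Well-quasi-ordering versus clique-width. \emph{J. Combin. Theory Ser. B}, 130:1--18, 2018.

\bibitem{Milner} E.~C. Milner. Basic wqo- and bqo-theory. In \emph{Graphs and Order}, pages 487--502. Reidel, 1985.

\bibitem{OPZ} D.~Oudrar, M.~Pouzet and I.~Zaguia. Minimal prime ages, words and permutation graphs. arXiv:2206.01557, 2022.

\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B}, 96:514--528, 2006.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B}, 52:153--190, 1991.

\end{thebibliography}

\end{document}
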